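\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,enumerate,cite}
\allowdisplaybreaks[4]
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\done}{\hfill$\blacksquare$}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Capacity of the Gaussian Multi-Pair Two-Way Relay Channel to Within Less Than $\frac12$ Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gaussian two-way relay channel (TWRC) in which $K\ge2$ pairs of users share one relay. For $K=2$, Yuan, Xin, Liew, and Li showed that a genie-aided outer bound is achievable to within $\frac12$ bit per user. We extend this result to every $K$ and determine the best possible constant. It equals $\frac12\log_2(2\cos\frac{\pi}{9})\approx0.455$ bit for two pairs, is below $\frac12$ bit for every $K$, and tends to $\frac12$ bit as $K$ grows. We also derive a tighter outer bound, which determines the capacity region to within $\frac12-\frac1{2K}\log_2\frac43$ bit per user. For two pairs this is $\frac14\log_23\approx0.396$ bit. The achievable scheme combines nested lattice codes of unequal powers with Marton coding at the relay. The converse arguments combine the concavity of entropy power with the independence of the messages.
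\end{abstract}

\section{Introduction}

In a two-way relay channel (TWRC), two users with no direct link exchange messages through a relay. Since each user knows its own message, the relay only has to learn and forward a suitable function of the two messages. This is the idea of physical-layer network coding \cite{Zhang06} and of compute-and-forward \cite{Nazer11}. With nested lattice codes, it achieves the cut-set bound of the Gaussian TWRC to within $\frac12$ bit per user \cite{Nam10}. Smaller gaps for a single pair are reported in \cite{Ghasemi13}.

When several pairs share the relay, each pair also suffers interference from messages that it does not know. The linear deterministic version of this network has been solved for any number of pairs \cite{Avestimehr09}. For the Gaussian network with two pairs, Sezgin \emph{et al.} \cite{Sezgin12} obtained a gap of $\frac32$ bits per user and real dimension. Yuan, Xin, Liew, and Li \cite{Yuan17} proved a genie-aided outer bound and reduced the gap to $\frac12$ bit, which to our knowledge is the best gap known for arbitrary channel conditions. Their proof treats the vertices of a four-dimensional polytope one at a time, and so is specific to two pairs.

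Larger Gaussian networks have been studied as multi-way relay channels, mainly in symmetric settings \cite{Gunduz13}. One obstacle to a general result is the relay-to-user link. It is a broadcast channel with message side information at the receivers, a class for which the inner and outer bounds of \cite{Asadi14,Sima14} do not always meet, even with three receivers.

This paper treats any number $K\ge2$ of pairs, with arbitrary gains, powers, and noise levels. Our first result gives, for every $K$, the exact worst-case gap between the capacity region and the genie-aided outer bound. For two pairs it replaces the $\frac12$ bit of \cite{Yuan17} by the optimal value $0.4551\ldots$ bit. A smaller gap therefore requires a new outer bound. Our second result provides one, and reduces the gap to $0.3962\ldots$ bit for two pairs. The ingredients are as follows.
\begin{enumerate}[(i)]
\item In the user-to-relay link, the relay decodes lattice sums successively, as in \cite{Sezgin12,Yuan17}. We let the two codewords of a pair arrive with different powers, using the lattice chains of \cite{Nam10}, and we choose the imbalance jointly over the pairs.
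\item In the relay-to-user link, we replace superposition coding by Marton coding \cite{Marton79}. The auxiliary variables are independent noisy copies of the relay input, a choice taken from distributed decode-forward \cite{Lim17}. Side information is used in the manner of \cite{Tuncel06}.
\item For the converse, we use Costa's concavity of entropy power \cite{Costa85}, which has been applied before to fading broadcast channels \cite{Jafarian08} and interference channels \cite{Polyanskiy15}. We apply it conditionally on every subset of the pairs and couple the resulting functions by supermodularity.
\item We compare the inner and outer bounds through weighted sum rates, so that no vertices need to be listed.
\end{enumerate}

Section II gives the model and the outer bounds, and Section III the coding scheme. The main results are stated in Section IV and proved in Section V. Section VI lists the questions that remain open.

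\section{System Model}

\subsection{Channel Model}

We use the model of \cite{Yuan17} with $K\ge2$ pairs. The set of users $\cI=\{1,\dots,2K\}$ is partitioned into pairs $\cI_k$, $k\in\cK=\{1,\dots,K\}$, and $\bar i$ denotes the partner of user $i$. The messages $m_i$ are independent and uniform, with rates $R_i$ bits per channel use. User $i$ maps $m_i$ to $\mb x_i\in\mathbb R^n$, and the relay observes
\begin{equation}
\mb y_{\rm R}=\sum_{i\in\cI}h_i\mb x_i+\mb n_{\rm R}.
\end{equation}
The relay maps $\mb y_{\rm R}$ to $\mb x_{\rm R}\in\mathbb R^n$, and user $i$ observes
\begin{equation}
\mb y_i=g_i\mb x_{\rm R}+\mb n_i .
\end{equation}
The noises are independent, white, and Gaussian, with variances $\sigma_{\rm R}^2$ and $\sigma_i^2$. The powers, averaged over the block, are at most $P_i$ and $P_{\rm R}$. All nodes know the real gains $h_i$ and $g_i$. User $i$ decodes $m_{\bar i}$ from $(\mb y_i,m_i)$. The capacity region $\cC$ is the closure of the set of rate tuples for which the error probability can be made to vanish as $n\to\infty$.

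Message $i$ passes through the uplink of user $i$ and the downlink of user $\bar i$. We describe these by
\begin{equation}
s_i=\frac{h_i^2P_i}{\sigma_{\rm R}^2},\qquad
\nu_i=\Big(1+\frac{g_{\bar i}^2P_{\rm R}}{\sigma_{\bar i}^2}\Big)^{-1}\in(0,1].
\end{equation}
We write $\log$ for the binary logarithm and $\ln$ for the natural one. Except in the statements of the two theorems, rate tuples are written in the normalized coordinates
\[
r_i=(2\ln2)R_i .
\]
Thus a gap of $\frac12\log a$ bit is a gap of $\ln a$ in $r_i$. For a vector $\mb x$ and $T\subseteq\cI$, let $x(T)=\sum_{i\in T}x_i$. The positive part $[\cdot]^+$ is taken entrywise, and $\mb 1$ is the all-one vector.

\subsection{Outer Bounds of the Capacity Region}

A \emph{selection} is a nonempty set $T\subseteq\cI$ with at most one user from each pair.

\begin{proposition}\label{p:genie}
Let $\cR$ be the set of $\mb r\ge\mb 0$ such that, for every selection $T$,
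\begin{subequations}\label{outer}
\begin{align}
r(T)&\le\ln\big(1+s(T)\big),\label{outer_up}\\
r(T)&\le\max_{i\in T}\ln(1/\nu_i).\label{outer_down}
\end{align}
\end{subequations}
Then $\cC\subseteq\cR$.
\end{proposition}

For $K=2$, $\cR$ is exactly the genie-aided outer bound of \cite[Proposition 1]{Yuan17}. Our new converse results come from the following statement. In it, $E_A(t)$ is the entropy power of the relay signal at noise level $t$, given the messages of the pairs in $A$.

\begin{proposition}\label{p:profile}
If $\mb r\in\cC$, there are functions $E_A$ on $(0,1]$, one for each $A\subseteq\cK$, with the following properties.
\begin{enumerate}[(E1)]
\item $E_A$ is concave and nondecreasing, and $t\le E_A(t)\le1$.
\item $E_{A\cup\{k\}}/E_A\ge E_{B\cup\{k\}}/E_B$ whenever $A\subseteq B$ and $k\notin B$.
\item $E_{A\cup\{k\}}(t)\le e^{-r_i}E_A(t)$ whenever $k\notin A$, $i\in\cI_k$, and $t\le\nu_i$.
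\end{enumerate}
\end{proposition}

For a weight vector $\bmu\ge\mb 0$, define
\begin{equation}\label{F}
F_k(t)=\sum_{i\in\cI_k}\mu_i[t-\nu_i]^+,\qquad F(t)=\max_{k\in\cK}F_k(t).
\end{equation}

\begin{proposition}\label{p:new}
Let $\cR^*$ be the set of $\mb r\ge\mb 0$ that satisfy \eqref{outer_up} for every selection and
\begin{equation}\label{new}
\bmu\cdot\mb r\le F(1)+\int_0^1\frac{F(t)}{t^2}\,dt\qquad\text{for every }\bmu\ge\mb 0 .
\end{equation}
Then $\cC\subseteq\cR^*\subseteq\cR$.
\end{proposition}

Propositions \ref{p:genie}--\ref{p:new} are proved in Appendix A.

\section{Transceiver Design}

\subsection{Preliminaries}

Both links use layered codes. A \emph{stack} is a finite sequence of layers $j=1,\dots,J$. Layer $j$ is owned by one pair $k(j)$ and has a \emph{size} $c_j>0$. Put
\begin{equation}
Z_j=1+c_1+\dots+c_j,\qquad \omega_j=\ln(Z_j/Z_{j-1}),
\end{equation}
with $Z_0=1$. We call $\omega_j$ the \emph{width} of layer $j$. The two links use separate stacks.

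\subsection{User-to-Relay Transmission}

Normalize the relay noise to unit variance. In layer $j$, each user $i\in\cI_{k(j)}$ sends a dithered lattice codeword that arrives with power $p_{ji}\ge0$. The other users have $p_{ji}=0$. We require $\sum_ip_{ji}=c_j$ and $\sum_jp_{ji}\le s_i$. The codewords in a layer share a fine lattice, but each has its own shaping lattice.

The relay handles the layers in the order $J,J-1,\dots,1$. In each layer it decodes the real sum of the codewords and subtracts it. The resulting rates form an \emph{uplink tuple}
\begin{equation}\label{up}
r_i=\sum_{j:\,p_{ji}>0}\Big[\omega_j+\ln\frac{p_{ji}}{c_j}\Big]^+,\qquad i\in\cI .
\end{equation}
A user that fills a layer alone obtains its whole width. Two users that share a layer equally each lose at most $\ln2$, that is, $\frac12$ bit.

\subsection{Message Reassembling}

The relay collects all sums decoded in the layers of pair $k$ into one index $V_k$. Given either message of the pair, $V_k$ is a one-to-one function of the other. Hence user $\bar i$ knows a list of $2^{nR_i}$ candidates for $V_k$, and finding the true one yields $m_i$. The relay-to-user code uses nothing else about $V_k$. The two links can therefore be designed separately, which is also the purpose of the reassembling step in \cite{Yuan17}.

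\subsection{Relay-to-User Transmission}

Let $X,N_1,\dots,N_J$ be independent standard Gaussian variables, and let
\begin{equation}\label{aux}
U_j=X+N_j/\sqrt{c_j}.
\end{equation}
Layer $j$ has one bin of $U_j$-codewords for each value of $V_{k(j)}$. The relay selects one codeword from each of the $J$ indicated bins, so that together they follow the joint law \eqref{aux}. It then transmits a matching $X$-sequence, scaled to its power budget.

The receiver of message $i$ uses a subset $\cJ_i$ of the layers owned by its pair. It decodes these jointly and decodes no other layer. The resulting rates form a \emph{downlink tuple}
\begin{equation}\label{down}
r_i=\Big[\sum_{j\in\cJ_i}\omega_j-\ln\Big(1+\nu_i\sum_{j\in\cJ_i}c_j\Big)\Big]^+,\qquad i\in\cI .
\end{equation}

Let $\cU$ be the closure of the set of vectors in $\mathbb R^{2K}$ that are entrywise at most some convex combination of uplink tuples. Define $\cD$ in the same way from the downlink tuples.

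\begin{proposition}\label{p:inner}
If $\mb r\in\cU\cap\cD$, then $[\mb r]^+\in\cC$.
\end{proposition}

The proof is in Appendix B.

\section{Main Results}

For $a>1$, put $q_j=1$ for $j\le0$, and define recursively
\begin{equation}\label{rec}
Q_j=q_{j-1}q_{j-2}\cdots q_{j-K+1},\qquad q_j=\frac1{a-Q_j},\qquad j=1,\dots,2K .
\end{equation}
We call $a$ \emph{admissible} if $Q_j<a$ at each of these $2K$ steps. Let $a_K$ be the infimum of the admissible numbers, and put
\begin{equation}
\delta_K=\frac12\log a_K,\qquad \gamma_K=\frac12-\frac1{2K}\log\frac43 .
\end{equation}

\begin{theorem}\label{t:sharp}
Let $K\ge2$. For every Gaussian $K$-pair TWRC and every rate tuple $\mb R$ in the genie-aided outer bound $\cR$, the tuple $[\mb R-\delta_K\mb 1]^+$ lies in the capacity region. This statement is false for every constant smaller than $\delta_K$. Moreover,
\begin{equation}\label{aK}
a_2=2\cos\frac\pi9,\qquad 2-\frac1{2K}\le a_K<2 .
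\end{equation}
\end{theorem}

In particular, $\frac12$ bit suffices for every number of pairs, and it is the smallest constant that does so for the bound $\cR$. The new bound $\cR^*$ gives a smaller gap.

\begin{theorem}\label{t:new}
Let $K\ge2$. For every Gaussian $K$-pair TWRC and every rate tuple $\mb R$ in the outer bound $\cR^*$, the tuple $[\mb R-\gamma_K\mb 1]^+$ lies in the capacity region. Moreover, $\gamma_K<\delta_K$.
\end{theorem}

Numerically, $\delta_2\approx0.4551$ and $\gamma_2\approx0.3962$, to be compared with $\frac32$ in \cite{Sezgin12} and $\frac12$ in \cite{Yuan17}. For three pairs, $\delta_3\approx0.4917$ and $\gamma_3\approx0.4308$.

\section{Proof of Theorems 1 and 2}

\subsection{Preliminaries}

We begin with the recursion \eqref{rec}.

\begin{proposition}\label{p:rec}
If $a\le2$ is admissible, then $1\le q_1\le\dots\le q_{2K}$. The relations \eqref{aK} hold, and $\gamma_K<\delta_K$.
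\end{proposition}

\emph{Proof:} We have $q_1=1/(a-1)\ge1$. If the sequence is nondecreasing up to index $j$, then $Q_{j+1}/Q_j=q_j/q_{j-K+1}\ge1$, and so $q_{j+1}\ge q_j$.

For $a=2$, every $Q_j$ equals $1$. By continuity, all $a$ close to $2$ are admissible, so $a_K<2$. Now let $a=2-\eta$ be admissible with $\eta>0$. Since $1/(2-x)\ge x$ for $x<2$,
\[
q_j=\frac1{2-(\eta+Q_j)}\ge\eta+Q_j\ge\eta+q_{j-1}.
\]
Thus $2-\eta>Q_{2K}\ge q_{2K-1}\ge1+(2K-1)\eta$, which gives $\eta<1/(2K)$. Bernoulli's inequality then yields $2(3/4)^{1/K}<2-1/(2K)\le a_K$, that is, $\gamma_K<\delta_K$.

For $K=2$, write $a=2\cos\vartheta$ with $0<\vartheta<\pi/3$. The recursion is $1/q_j=a-q_{j-1}$, and its solution is $q_j=\cos((j-\frac12)\vartheta)/\cos((j+\frac12)\vartheta)$. The first four terms are defined and positive exactly when $9\vartheta/2<\pi/2$. Hence $a_2=2\cos(\pi/9)$. \done

The sets $\cU$ and $\cD$ are closed and convex, and a vector stays in them when its entries are decreased. By the separation theorem, to prove $\mb x\in\cU$ it suffices to find, for each nonzero $\bmu\ge\mb 0$, an uplink tuple $\mb r'$ with $\bmu\cdot\mb r'\ge\bmu\cdot\mb x$. The same holds for $\cD$.

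Fix such a $\bmu$. Suppose that in each pair $k$ one user, $k^+$, has been named \emph{strong}, and the other, $k^-$, \emph{weak}. Put $M_k=\mu(\cI_k)$ and $M=\max_kM_k$. For $0\le\tau<M$, define the selection
\begin{equation}
T_\tau=\{k^+:\tau<\mu_{k^+}\}\cup\{k^-:\mu_{k^+}\le\tau<M_k\}.
\end{equation}
User $i$ belongs to $T_\tau$ on an interval of length $\mu_i$. Therefore, for every vector $\mb x$,
\begin{equation}\label{cake}
\bmu\cdot\mb x=\int_0^Mx(T_\tau)\,d\tau .
\end{equation}

In a \emph{sorted stack}, each pair $k$ owns a \emph{common} layer with label $M_k$ and a \emph{private} layer with label $\mu_{k^+}$. Layers of size zero are omitted, and the labels $\lambda_j$ are arranged so that $\lambda_1\ge\lambda_2\ge\cdots$. This is the greedy order familiar from the multiple-access channel \cite{Tse98}. Let $Z(\tau)=1+\sum_{j:\lambda_j>\tau}c_j$. The widths of the layers with $\lambda_j>\tau$ add up to $\ln Z(\tau)$, so
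\begin{equation}\label{stack}
\sum_j\lambda_j\omega_j=\int_0^M\ln Z(\tau)\,d\tau .
\end{equation}
Pair $k$ contributes both of its layers to $Z(\tau)$ if $k^+\in T_\tau$, and only its common layer if $k^-\in T_\tau$.

\subsection{Achievability for User-to-Relay Link}

\begin{proposition}\label{p:up}
If $\mb r$ satisfies \eqref{outer_up} for every selection, then $\mb r-(\ln2-\frac1K\ln\frac43)\mb 1\in\cU$.
\end{proposition}

\emph{Proof:} Since $M\ge\mu(\cI)/K$, it suffices to find an uplink tuple $\mb r'$ with
\begin{equation}\label{upgoal}
\bmu\cdot\mb r'\ge\bmu\cdot\mb r-\mu(\cI)\ln2+M\ln\tfrac43 .
\end{equation}
Name the users so that $s_{k^+}\ge s_{k^-}$. By \eqref{outer_up} and \eqref{cake},
\begin{equation}\label{upouter}
\bmu\cdot\mb r\le\int_0^M\ln\big(1+s(T_\tau)\big)\,d\tau .
\end{equation}
Call pair $k$ \emph{light} if $s_{k^-}<1$, and \emph{heavy} otherwise. Fix a pair $k_0$ with $M_{k_0}=M$. We use a sorted stack in which each private layer is filled by the strong user alone.

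\emph{Case I: $k_0$ is light.} Every private layer has size $s_{k^+}-s_{k^-}$. For $k\ne k_0$, both users put power $s_{k^-}$ into the common layer. The common layer of $k_0$ has size $s_{k_0^-}$ and is placed first, so its width is less than $\ln2$. It is filled by whichever user of the pair has the larger weight. The other user, whose weight is at most $M/2$, loses this width. By \eqref{up} and \eqref{stack},
\[
\bmu\cdot\mb r'\ge\int_0^M\ln Z(\tau)\,d\tau-\big(\mu(\cI)-M\big)\ln2-\frac M2\ln2 .
\]
Since $Z(\tau)\ge1+s(T_\tau)$ and $\sqrt2>\frac43$, \eqref{upgoal} follows from \eqref{upouter}.

\emph{Case II: $k_0$ is heavy.} A light pair has only a private layer, of size $s_{k^+}$. We put $\phi_i=2$ for both of its users. We go through the heavy pairs in nonincreasing order of $\mu_{k^+}$ and set
\begin{equation}\label{eps}
\epsilon_k=\min\Big\{\frac{s_{k^+}-s_{k^-}}{s_{k^+}+s_{k^-}},\ \frac13-\sum_{l\text{ before }k}\epsilon_l\Big\},\qquad \phi_{k^\pm}=1\pm\epsilon_k .
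\end{equation}
The common layer of a heavy pair has size $2s_{k^-}/\phi_{k^-}$, and user $i$ supplies the fraction $\phi_i/2$ of it. The weak user thus spends all its power. By \eqref{eps}, the strong user spends at most $s_{k^+}$, and it puts the rest into the private layer.

Call a heavy pair \emph{saturated} if $\epsilon_k$ equals the first term of the minimum. A saturated pair has no private layer, and its common layer has size $2s_{k^+}/\phi_{k^+}$.

By \eqref{up}, \eqref{cake}, and \eqref{stack},
\[
\bmu\cdot\mb r'+\mu(\cI)\ln2\ge\int_0^M\ln\Big(Z(\tau)\prod_{i\in T_\tau}\phi_i\Big)d\tau .
\]
In view of \eqref{upouter}, it is enough to show that the argument of the logarithm is at least $\frac43(1+s(T_\tau))$.

Fix $\tau$. Let $T$ be $T_\tau$ without the weak users of light pairs, and let $S=s(T)$. If $d$ users were removed, they contribute the factor $2^d$ to the product, while $1+s(T_\tau)\le1+S+d\le2^d(1+S)$. It therefore remains to prove
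\begin{equation}\label{point}
Z(\tau)\prod_{i\in T}\phi_i\ge\tfrac43(1+S).
\end{equation}
Note that $Z(\tau)\ge1+S$. Also $S\ge1$, because $T$ contains a user of $k_0$.

Suppose first that $T$ contains the strong user of an unsaturated heavy pair $k$. Then the $\epsilon_l$ of the heavy pairs up to and including $k$ add up to $\frac13$, and the strong users of all these pairs are in $T$. All later heavy pairs have $\epsilon_l=0$. Hence $\prod_{i\in T}\phi_i\ge\frac43$, which gives \eqref{point}.

Otherwise, $Z(\tau)=1+\sum_{i\in T}2s_i/\phi_i$. For $i\in T$, let $\eta_i=[1-\phi_i]^+$, and let $\eta=\sum_{i\in T}\eta_i\le\frac13$. If $\eta_i>0$, then $i$ is in a heavy pair, so $s_i\ge1$. Therefore
\begin{align*}
Z(\tau)\prod_{i\in T}\phi_i
&=\prod_{i\in T}\phi_i+2\sum_{i\in T}s_i\prod_{l\in T\setminus\{i\}}\phi_l\\
&\ge1-\eta+2\sum_{i\in T}s_i(1-\eta+\eta_i)\\
&\ge1+\eta+2(1-\eta)S\\
&=\tfrac43(1+S)+(\tfrac13-\eta)(2S-1).
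\end{align*}
The last term is nonnegative, so \eqref{point} holds again. \done

\subsection{Achievability for Relay-to-User Link}

We compare $\cD$ first with \eqref{outer_down} and then with \eqref{new}.

\begin{proposition}\label{p:down1}
If $\mb r$ satisfies \eqref{outer_down} for every selection, then $\mb r-(\ln a_K)\mb 1\in\cD$.
\end{proposition}

\emph{Proof:} Since $\cD$ is closed, we may replace $a_K$ by an arbitrary admissible $a\le2$. Number the users so that $\nu_1\ge\dots\ge\nu_{2K}$, and put
\[
\xi_i=Q_iq_i/\nu_i .
\]
By \eqref{rec}, $1+\nu_i\xi_i=aq_i$. Name the users so that $\xi_{k^+}\ge\xi_{k^-}$. Take the sorted stack with common sizes $\xi_{k^-}$ and private sizes $\xi_{k^+}-\xi_{k^-}$. Message $k^-$ uses the common layer, and message $k^+$ uses both layers. Then $\sum_{j\in\cJ_i}c_j=\xi_i$ and $Z(\tau)=1+\xi(T_\tau)$. By \eqref{down}, \eqref{cake}, and \eqref{stack}, the downlink tuple $\mb r'$ satisfies
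\[
\bmu\cdot\mb r'+\mu(\cI)\ln a\ge\int_0^M\ln\frac{1+\xi(T_\tau)}{\prod_{i\in T_\tau}q_i}\,d\tau .
\]
Let $l$ be the largest element of $T_\tau$. The set $T_\tau$ has at most $K$ elements, so Proposition \ref{p:rec} gives $\prod_{i\in T_\tau}q_i\le Q_lq_l=\nu_l\xi_l$. The integrand is therefore at least $\ln(1/\nu_l)$, which is at least $r(T_\tau)$ by \eqref{outer_down}. By \eqref{cake}, the integral is at least $\bmu\cdot\mb r$. \done

\begin{proposition}\label{p:down2}
If $\mb r$ satisfies \eqref{new}, then $\mb r-\frac1e\mb 1\in\cD$.
\end{proposition}

\emph{Proof:} The functions $F_k$ are piecewise linear. We can thus choose points $e=t_0>t_1>\dots>t_J=\min_i\nu_i$, including all the $\nu_i$, and pairs $k(j)$ such that $F=F_{k(j)}$ on $[t_j,t_{j-1}]$. Take the stack with these owners and with $Z_j=e/t_j$. Then
\[
\omega_j=\int_{t_j}^{t_{j-1}}\frac{dt}{t},\qquad c_j=e\int_{t_j}^{t_{j-1}}\frac{dt}{t^2}.
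\]
Let $\cJ_i=\{j:i\in\cI_{k(j)},\ t_j\ge\nu_i\}$. Applying $\ln z\le z/e$ in \eqref{down} gives
\[
r'_i\ge\sum_{j\in\cJ_i}\int_{t_j}^{t_{j-1}}\frac{t-\nu_i}{t^2}\,dt-\frac1e,
\qquad\text{so}\qquad
\bmu\cdot\mb r'+\frac{\mu(\cI)}e\ge\int_0^e\frac{F(t)}{t^2}\,dt .
\]
Since $F$ is convex and $F(0)=0$, we have $F(t)\ge tF(1)$ for $t\ge1$. Hence $\int_1^eF(t)t^{-2}dt\ge F(1)$, and the integral over $[0,e]$ is at least $\bmu\cdot\mb r$ by \eqref{new}. \done

{\bf Remark 1}: Proposition \ref{p:down2} says that the relay-to-user link loses at most $\frac{\log e}{2e}<0.266$ bit per user against \eqref{new}, for every $K$. If we start from $t_0=1$, take $Z_j=1/t_j$, and use $\ln z\le z-1$, the same proof gives $\bmu\cdot\mb r'\ge\bmu\cdot\mb r-F(1)\ge\bmu\cdot\mb r-M$. The largest sum rate allowed by \eqref{new} is thus attained on this link to within $\log e$ bits in total, however many users there are.

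Propositions \ref{p:inner}--\ref{p:down1} prove the achievability part of Theorem \ref{t:sharp}. Since $\frac1e<\ln\frac32\le\ln2-\frac1K\ln\frac43$, Propositions \ref{p:inner}, \ref{p:rec}, \ref{p:up}, and \ref{p:down2} prove Theorem \ref{t:new}.

\subsection{Optimality of the Constant in Theorem 1}

Let $b\ge1$, and suppose that $[\mb r-(\ln b)\mb 1]^+\in\cC$ for every channel and every $\mb r\in\cR$. We show that every $a>b$ is admissible. This gives $b\ge a_K$, as required.

Choose $\epsilon\in(0,1)$ with $(1+\epsilon)b\le a$, and put $L=2\ln(1/\epsilon)$. Consider the channel and the rate tuple given by
\[
\cI_k=\{k,K+k\},\qquad\nu_j=\epsilon^{2j},\qquad
r_j=\begin{cases}L,&1\le j\le K,\\2L,&K<j\le2K,\end{cases}
\]
with all $s_j$ large enough for \eqref{outer_up} to hold. Setting $r_j=0$ for $j\le0$, we have
\begin{equation}\label{tight}
r_j+r_{j-1}+\dots+r_{j-K+1}=jL=\ln(1/\nu_j),\qquad1\le j\le2K .
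\end{equation}
As $r_j$ is nondecreasing, a selection with largest element $j$ has total rate at most $jL$. Hence $\mb r\in\cR$. Let $E_A$ be the functions that Proposition \ref{p:profile} provides for $[\mb r-(\ln b)\mb 1]^+$.

Put $t_j=\epsilon^{2j+1}$. For $0\le d\le K-1$, let $A(j,d)\subseteq\cK$ consist of the residues modulo $K$ of the $d$ integers $j,j-1,\dots,j-d+1$. We prove by induction on $j=0,\dots,2K$ that $Q_1,\dots,Q_j<a$ and
\begin{equation}\label{claim}
E_{A(j,d)}(t_j)\le\prod_{l=j-d+1}^{j}\frac{e^{-r_l}}{q_l},\qquad0\le d\le K-1 .
\end{equation}
If $j=0$ or $d=0$, the product equals $1$, and \eqref{claim} follows from (E1).

Assume the statement for $j-1$, and let $k$ be the pair of user $j$. The set $B=A(j-1,K-1)$ equals $\cK\setminus\{k\}$. By \eqref{claim} and \eqref{tight},
\[
E_B(t_{j-1})\le\nu_je^{r_j}/Q_j .
\]
Take $0\le d\le K-2$ and $A=A(j-1,d)$, so that $A\cup\{k\}=A(j,d+1)$. Put $\beta=e^{-r_j}E_A(t_{j-1})$. By (E2) and $E_{\cK}(t_{j-1})\ge t_{j-1}=\nu_j/\epsilon$,
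\begin{equation}\label{low}
E_{A\cup\{k\}}(t_{j-1})\ge E_A(t_{j-1})\frac{E_{\cK}(t_{j-1})}{E_B(t_{j-1})}\ge\frac{\beta Q_j}{\epsilon}.
\end{equation}
By (E3) and the monotonicity of $E_A$,
\begin{equation}\label{high}
E_{A\cup\{k\}}(\nu_j)\le be^{-r_j}E_A(\nu_j)\le b\beta .
\end{equation}
Now $(1+\epsilon)\nu_j=t_j+\epsilon t_{j-1}$. Concavity, \eqref{low}, and \eqref{high} give
\[
0<E_{A\cup\{k\}}(t_j)\le(1+\epsilon)E_{A\cup\{k\}}(\nu_j)-\epsilon E_{A\cup\{k\}}(t_{j-1})\le(a-Q_j)\beta .
\]
Thus $Q_j<a$, and the right side equals $(e^{-r_j}/q_j)E_A(t_{j-1})$. Applying the induction hypothesis to $E_A(t_{j-1})$ yields \eqref{claim} for $(j,d+1)$. So $a$ is admissible, and the proof of Theorem \ref{t:sharp} is complete. \done

\section{Conclusion}

For every $K\ge2$, we found the exact worst-case gap between the capacity region of the Gaussian $K$-pair TWRC and its genie-aided outer bound. A tighter outer bound then gave a smaller gap, equal to $\frac14\log3$ bit per user for two pairs.

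The exact capacity region remains open, and we do not claim that $\gamma_K$ is optimal. By Remark 1, the constant in Theorem \ref{t:new} is set by the user-to-relay link. Whether a better converse or scheme for that link gives a gap bounded away from $\frac12$ bit, uniformly in $K$, is also open.

\appendices

\section{Proof of Propositions 1--3}

\emph{Proof of Proposition \ref{p:profile}:} Consider a sequence of codes with normalized rates $\mb r$ and vanishing error probability. Let $W_k$ be the two messages of pair $k$, and $W_A=(W_k)_{k\in A}$. Put $\mb x=\mb x_{\rm R}/\sqrt{P_{\rm R}}$, and let $\mb z$ be an independent standard Gaussian vector. With entropies in nats, define
\[
\mb y(t)=\sqrt{1-t}\,\mb x+\sqrt t\,\mb z,\qquad
E_A(t)=\frac1{2\pi e}\exp\Big(\frac2nh\big(\mb y(t)\mid W_A\big)\Big).
\]
Up to scaling, the channel to the receiver of message $i$ is the channel to $\mb y(\nu_i)$.

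Conditioning on $\mb x$ gives $E_A(t)\ge t$, and the power constraint gives $E_A(t)\le1$. Costa's theorem \cite{Costa85} states that $u\mapsto\exp(\frac2nh(\mb v+\sqrt u\,\mb z))$ is concave on $u>0$ for every random vector $\mb v$ of finite second moment that is independent of $\mb z$. A weighted geometric mean of positive concave functions is concave. Hence
\[
\hat E(u)=\frac1{2\pi e}\exp\Big(\frac2nh(\mb x+\sqrt u\,\mb z\mid W_A)\Big)
\]
is concave. Its perspective $E_A(t)=(1-t)\hat E(t/(1-t))$ is then concave on $(0,1)$. The bounds $t\le E_A(t)\le1$ show that $E_A$ is continuous at $t=1$ and is largest there. It is therefore concave and nondecreasing on $(0,1]$, which is (E1).

Next, $E_{A\cup\{k\}}/E_A=\exp(-\frac2nI(W_k;\mb y(t)\mid W_A))$. By independence of the messages, this mutual information equals $I(W_k;\mb y(t),W_A)$, which increases with $A$. This gives (E2). If $i\in\cI_k$ and $t\le\nu_i$, then $\mb y(\nu_i)$ is stochastically degraded with respect to $\mb y(t)$. Fano's inequality gives
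\[
I(W_k;\mb y(t)\mid W_A)\ge I(m_i;\mb y(\nu_i)\mid m_{\bar i},W_A)\ge nr_i/2-o(n).
\]
So (E3) holds up to a factor $1+o(1)$.

By Helly's selection theorem, the bounded monotone functions $E_A$ converge pointwise along a subsequence, and the limits satisfy (E1)--(E3). The same argument extends the conclusion to limits of achievable tuples. \done

\emph{Proof of Propositions \ref{p:genie} and \ref{p:new}:} Let $\mb r\in\cC$. We prove \eqref{outer_up} by the genie argument of \cite{Yuan17}. Given a selection $T$, reveal all messages outside $T$. These include the partner of each message in $T$, and every $\mb y_i$ is a noisy function of $\mb y_{\rm R}$. By Fano's inequality and the independence of the inputs,
\[
nr(T)/2-o(n)\le I(m_T;\mb y_{\rm R}\mid m_{\cI\setminus T})\le\tfrac n2\ln\big(1+s(T)\big).
\]

If $\bmu$ is the indicator of a selection $T$, then $F(t)=[t-\nu]^+$ with $\nu=\min_{i\in T}\nu_i$, and the right side of \eqref{new} equals $\ln(1/\nu)$. Thus \eqref{new} implies \eqref{outer_down}, and it only remains to prove \eqref{new}. Users with $\nu_i=1$ have $r_i=0$ and contribute to neither side, so we leave them out of the sums below.

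Let $\ell(t)=\ln(1/t)$. Put $G_A=-\ln E_A$ for $A\ne\cK$, and $G_{\cK}=\ell\ge-\ln E_{\cK}$. Each $G_A$ is convex and nonnegative, and vanishes at $t=1$. By (E2), the increment $G_{A\cup\{k\}}-G_A$ is nondecreasing in $A\not\ni k$. By (E3), it is at least $r_i$ when $i\in\cI_k$ and $t\le\nu_i$.

We now use a form of the Lov\'asz extension \cite{Lovasz83}. For an ordering $\pi=(k_1,\dots,k_K)$ of the pairs, let $A_l=\{k_1,\dots,k_l\}$. For $\mb f\in[0,\infty)^K$, put
\[
\Phi^\pi(t,\mb f)=\sum_{l=1}^Kf_{k_l}\big(G_{A_l}(t)-G_{A_{l-1}}(t)\big),\qquad
\Phi(t,\mb f)=\max_\pi\Phi^\pi(t,\mb f).
\]
If $f_{k_l}\ge f_{k_{l+1}}$, exchanging $k_l$ and $k_{l+1}$ does not decrease $\Phi^\pi$, because the increments are nondecreasing in $A$. So any ordering with $f_{k_1}\le\dots\le f_{k_K}$ attains the maximum for all $t$ at once. For such an ordering, with $f_{k_0}=0$, summation by parts gives
\begin{equation}\label{abel}
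\Phi(t,\mb f)-\ell(t)\max_kf_k=-\sum_{l=0}^{K-1}(f_{k_{l+1}}-f_{k_l})G_{A_l}(t).
\end{equation}
The right side is concave in $t$ and nonpositive.

Take a large integer $N$ and round each $\nu_i$ down to a multiple of $1/N$, which lies in $[2/N,1-1/N]$. The lower bounds on the increments remain valid. Define $F_k$ and $F$ from the rounded values, and write
\[
\mb f^m=\big(F_k(m/N)\big)_{k\in\cK},\qquad\Phi_m=\Phi(m/N,\cdot),\qquad\ell_m=\ell(m/N).
\]
Let $2\le m\le N-1$. The $k$th entry of $\mb f^{m+1}-2\mb f^m+\mb f^{m-1}$ is $\frac1N\sum_{i\in\cI_k:\,\nu_i=m/N}\mu_i$. Bound $\Phi_m(\mb f^{m\pm1})$ from below by using an ordering that is optimal for $\mb f^m$. This gives
\begin{equation}\label{d1}
\Phi_m(\mb f^{m+1})-2\Phi_m(\mb f^m)+\Phi_m(\mb f^{m-1})\ge\frac1N\sum_{i:\,\nu_i=m/N}\mu_ir_i .
\end{equation}
The concavity in \eqref{abel} gives
\begin{equation}\label{d2}
\Phi_{m+1}(\mb f^m)-2\Phi_m(\mb f^m)+\Phi_{m-1}(\mb f^m)\le F(m/N)(\ell_{m+1}-2\ell_m+\ell_{m-1}).
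\end{equation}
Let $\Omega_m=\Phi_m(\mb f^{m+1})-\Phi_{m+1}(\mb f^m)$. The left side of \eqref{d1} minus that of \eqref{d2} equals $\Omega_m-\Omega_{m-1}$. We have $\Omega_1=0$, since $\mb f^1=\mb f^2=\mb 0$. We also have $\Omega_{N-1}\le F(1)\ell_{N-1}$, by \eqref{abel} and $\Phi_N=0$. Summing over $m$, we obtain
\[
\bmu\cdot\mb r\le N\ell_{N-1}F(1)+N\sum_{m=2}^{N-1}F(m/N)(\ell_{m+1}-2\ell_m+\ell_{m-1}).
\]
As $N\to\infty$, the rounded $F$ converges uniformly to the original one and vanishes on a fixed neighborhood of $0$. Since $N\ell_{N-1}\to1$ and $\ell''(t)=t^{-2}$, the right side tends to that of \eqref{new}. \done

\section{Proof of Proposition 4}

Since $\cC$ is closed, it suffices to treat a nonnegative tuple whose positive entries are strictly below those of a convex combination of uplink tuples, and likewise for downlink tuples. On each link, we divide the block into sub-blocks according to the combination. We describe one sub-block and call its length $n$. A node whose signal would exceed its power budget sends zero instead. This will have vanishing probability, so all dithers, codebooks, and other random choices can be fixed at the end.

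\emph{User-to-relay link:} A sequence of random vectors $\mb z\in\mathbb R^n$ is \emph{semi norm-ergodic} if $\Pr\{\|\mb z\|^2>(1+\eta){\rm E}\|\mb z\|^2\}\to0$ for every $\eta>0$. We use the following facts from \cite[Theorems 2 and 3]{Ordentlich12}. For any $v_1>\dots>v_d>0$, there are chains $\Lambda_1\subset\dots\subset\Lambda_d$ of lattices in $\mathbb R^n$ such that, as $n\to\infty$:
\begin{enumerate}[(a)]
\item the second moment of $\Lambda_l$ tends to $v_l$, and $\frac2n\ln|\Lambda_d/\Lambda_l|\to\ln(v_l/v_d)$;
\item semi norm-ergodic noise whose power stays below $v_d$ by a fixed margin lies in the Voronoi cell of $\Lambda_d$ with probability tending to one;
\item every linear combination of a semi norm-ergodic vector and an independent vector uniform on the Voronoi cell of some $\Lambda_l$ is semi norm-ergodic.
\end{enumerate}

Put $\theta_j=c_jZ_{j-1}/Z_j$. The $j$th term of \eqref{up} is $[\ln(p_{ji}/\theta_j)]^+$, and a user with $p_{ji}\le\theta_j$ stays silent in layer $j$. For the remaining users, take a chain whose finest lattice has second moment slightly above $\theta_j$ and whose shaping lattices $\Lambda_{ji}$ have second moments slightly below $p_{ji}$. User $i$ maps part of its message to a coset representative $\mb w_{ji}$ of $\Lambda_{ji}$ in the fine lattice. It scales its signal so that the relay receives
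\[
\mb x_{ji}=[\mb w_{ji}+\mb d_{ji}]\bmod\Lambda_{ji},
\]
where the dithers $\mb d_{ji}$ are independent and uniform on the Voronoi cells. The $\mb x_{ji}$ are then independent, uniform on these cells, and of zero mean. By (c), the power constraints hold with probability tending to one.

Once the layers above $j$ are removed, the relay has $\sum_i\mb x_{ji}+\mb z_j$. Here $\mb z_j$ consists of the lower layers and the noise, and has power at most $Z_{j-1}$. Multiplying by $\alpha=c_j/Z_j$ and subtracting the dithers gives
\[
\sum_i(\mb x_{ji}-\mb d_{ji})+\Big((\alpha-1)\sum_i\mb x_{ji}+\alpha\mb z_j\Big).
\]
The first sum is a point of the fine lattice. The rest is semi norm-ergodic by (c), with power at most $(1-\alpha)^2c_j+\alpha^2Z_{j-1}=\theta_j$. By (b), the relay recovers $\sum_i\mb x_{ji}$ with vanishing error probability and can subtract it. This sum and either summand determine the other summand, and hence its coset. So $V_k$ has the property stated in Section III-C, and (a) gives rates arbitrarily close to \eqref{up}.

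\emph{Relay-to-user link:} Let $p$ denote the densities of $n$ independent copies of the variables in \eqref{aux} and of the channel outputs. Fix a small $\eta>0$, and put $I_j=I(U_j;U_1,\dots,U_{j-1})$. For each $j$ and each value of $V_{k(j)}$, independently draw a bin of $\lceil e^{n(I_j+2\eta)}\rceil$ words from $p(\mb u_j)$.

The relay selects $\mb u_1,\dots,\mb u_J$ in turn by rejection sampling. It scans the indicated bin of layer $j$ and computes, for each word,
\[
\rho=e^{-n(I_j+\eta)}\,\frac{p(\mb u_j\mid\mb u_1,\dots,\mb u_{j-1})}{p(\mb u_j)} .
\]
It accepts the word with probability $\rho$ if $\rho\le1$, and rejects it otherwise. The first accepted word has the law $p(\cdot\mid\mb u_1,\dots,\mb u_{j-1})$ conditioned on $\{\rho\le1\}$. If the earlier words have the law $p$, the conditional probability of this event tends to one in probability, by the law of large numbers. Each trial then succeeds with probability $(1-o(1))e^{-n(I_j+\eta)}$, so some word is accepted with probability tending to one.

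Finally, the relay draws $\mb x$ from $p(\mb x\mid\mb u_1,\dots,\mb u_J)$. By induction on $j$, the law of $(\mb u_1,\dots,\mb u_J,\mb x)$ is within total variation $o(1)$ of $p$. The relay sends $\sqrt{P}\,\mb x$ with $P$ slightly below $P_{\rm R}$. Since \eqref{down} is continuous in $\nu_i$, we may compute the rates with $P=P_{\rm R}$.

Consider message $i$, with $\cJ=\cJ_i$, and let $Y$ be the output at its receiver. Put $\Theta=\sum_{j\in\cJ}h(U_j)-h(U_{\cJ}\mid Y)$. A candidate for $V_k$ \emph{passes} if its bins contain words $\mb u_j$, $j\in\cJ$, with
\[
p(\mb u_{\cJ}\mid\mb y)>e^{n(\Theta-\eta)}\prod_{j\in\cJ}p(\mb u_j).
\]
The true candidate passes with probability tending to one. The bins of a false candidate are independent of each other and of $\mb y$. By Markov's inequality and the union bound, it passes, given $\mb y$, with probability at most $\exp(-n(\Theta-\sum_{j\in\cJ}I_j-O(\eta)))$.

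The $U_j$ are conditionally independent given $X$, with ${\rm Var}(X\mid U_1,\dots,U_j)=1/Z_j$ and ${\rm Var}(X\mid Y)=\nu_i$. Therefore
\begin{align*}
\Theta-\sum_{j\in\cJ}I_j
&=\sum_{j\in\cJ}I(U_j;X\mid U_1,\dots,U_{j-1})-I(U_{\cJ};X\mid Y)\\
&=\frac12\sum_{j\in\cJ}\omega_j-\frac12\ln\Big(1+\nu_i\sum_{j\in\cJ}c_j\Big).
\end{align*}

All sub-blocks use independent bins indexed by the same $V_k$. The receiver ignores the sub-blocks in which this exponent is not positive, and requires a candidate to pass in all the others. The bounds for a false candidate then multiply. By a union bound over the receiver's list, the error probability vanishes when $r_i$ is below the convex combination of the rates \eqref{down} and $\eta$ is small enough. \done

\begin{thebibliography}{99}

\bibitem{Zhang06} S. Zhang, S. C. Liew, and P. P. Lam, ``Hot topic: Physical-layer network coding,'' in \emph{Proc. ACM MobiCom}, 2006.

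\bibitem{Nazer11} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{Nam10} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Capacity of the Gaussian two-way relay channel to within $\frac12$ bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.

\bibitem{Ghasemi13} S. Ghasemi-Goojani and H. Behroozi, ``Nested lattice codes for Gaussian two-way relay channels,'' arXiv:1301.6291.

\bibitem{Avestimehr09} A. S. Avestimehr, M. A. Khajehnejad, A. Sezgin, and B. Hassibi, ``Capacity region of the deterministic multi-pair bi-directional relay network,'' arXiv:0903.2653.

\bibitem{Sezgin12} A. Sezgin, A. S. Avestimehr, M. A. Khajehnejad, and B. Hassibi, ``Divide-and-conquer: Approaching the capacity of the two-pair bidirectional Gaussian relay network,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~4, 2012.

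\bibitem{Yuan17} X. Yuan, H. Xin, S.-C. Liew, and Y. Li, ``Capacity of the Gaussian two-pair two-way relay channel to within $\frac12$ bit,'' arXiv:1704.04641.

\bibitem{Gunduz13} D. G\"und\"uz, A. Yener, A. Goldsmith, and H. V. Poor, ``The multiway relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013.

\bibitem{Asadi14} B. Asadi, L. Ong, and S. J. Johnson, ``Optimal coding schemes for the three-receiver AWGN broadcast channel with receiver message side information,'' arXiv:1411.5461.

\bibitem{Sima14} J. Sima and W. Chen, ``Joint network and Gelfand-Pinsker coding for 3-receiver Gaussian broadcast channels with receiver message side information,'' arXiv:1407.8409.

\bibitem{Marton79} K. Marton, ``A coding theorem for the discrete memoryless broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~3, 1979.

\bibitem{Lim17} S. H. Lim, K. T. Kim, and Y.-H. Kim, ``Distributed decode-forward for relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

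\bibitem{Tuncel06} E. Tuncel, ``Slepian-Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

\bibitem{Costa85} M. H. M. Costa, ``A new entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~6, 1985.

\bibitem{Jafarian08} A. Jafarian and S. Vishwanath, ``On the capacity of one-sided two user Gaussian fading broadcast channels,'' arXiv:0810.0503.

\bibitem{Polyanskiy15} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' arXiv:1504.04419.

\bibitem{Tse98} D. N. C. Tse and S. V. Hanly, ``Multiaccess fading channels---Part I: Polymatroid structure, optimal resource allocation and throughput capacities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~7, 1998.

\bibitem{Lovasz83} L. Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

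\bibitem{Ordentlich12} O. Ordentlich and U. Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' arXiv:1209.5083.

\end{thebibliography}

\end{document}
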